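\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}

\title{Vector fields on Dold manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

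\begin{abstract}
We determine the span of the Dold manifold $P(m,n)$ for all even $n$, and for odd $n$ whenever $2^{m+1}$ divides $(n+1)^2$. For fixed odd $n$, and $m+1$ highly divisible by $2$, we determine it up to an absolute constant. The tools are the transfer, Real $K$-theory, and equivariant $v_1$-periodic homotopy.
\end{abstract}

\maketitle

\section{Introduction}

The span of a manifold is the largest number of vector fields on it that are linearly independent at every point. It is known for few families of manifolds. The model result is Adams' theorem \cite{Ad62} that $S^m$ and $\RP^m$ have span $\rho(m+1)-1$, where $\rho$ is the Radon--Hurwitz function.

The Dold manifolds \cite{Do56} are a natural next family. The manifold $P(m,n)$ is the quotient of $S^m\times\CP^n$ by the involution $(x,[z])\mapsto(-x,[\bar z])$. It is a bundle over $\RP^m$ with fiber $\CP^n$. Its span is known for $n=0$ and $n=1$, but the problem is open in general; see \cite{No08} and \cite[Section 1]{GS24}. For even $m$ the Euler characteristic is $n+1$ and the span is zero, so the question concerns odd $m$.

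The answer depends sharply on the parity of $n$. For even $n$ we solve the problem completely.

\begin{theorem}\label{thm:even}
If $n$ is even, then $\spn P(m,n)=\rho(m+1)-1$ for every $m$. The stable span has the same value.
\end{theorem}

In other words, the fiber contributes no vector fields. The same conclusion holds if $\CP^n$ is replaced by any almost complex manifold with conjugation and odd Euler characteristic (Theorem \ref{thm:general}).

For odd $n$ the fiber does contribute. Write $v$ for the $2$-adic valuation. We treat the two ranges in which one of $n+1$ and $m+1$ is highly divisible by $2$.

\begin{theorem}\label{thm:fiber}
Let $m\geq 3$ be odd. Then
\[
\spn P(m,n)\leq\rho\bigl(2^m(n+1)\bigr)-m-2,
\]
with equality whenever $2v(n+1)>m$.
\end{theorem}

\begin{theorem}\label{thm:base}
For each odd $n\geq3$ there is an integer $a_0(n)$ such that, if $v(m+1)\geq a_0(n)$, then
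\[
2v(m+1)+2n-9\ \leq\ \spn P(m,n)\ \leq\ 2v(m+1)+2n+2.
\]
\end{theorem}

Recall that $\rho(m+1)$ is within $2$ of $2v(m+1)$. So for highly divisible $m+1$, an even $n$ adds nothing to the span of $\RP^m$, while an odd $n$ adds nearly the whole dimension of $\CP^n$. This happens even for $n\equiv1\pmod 4$, when $\CP^n$ has stable span $2$. We obtain these vector fields by showing that an obstruction in the equivariant image of $J$ vanishes, not by a linear construction.

The methods also settle the problem for all $n$ when $m\leq8$; see Table \ref{tab:small}. They do not settle it for all odd $n$. Section \ref{subsec:future} describes what remains.

\begin{table}[ht]
\caption{The span of $P(m,n)$ for odd $m\leq7$, where $b=v(n+1)$}\label{tab:small}
\begin{tabular}{ll}
\hline
$m$ & span\\
\hline
$1$ & $2b+1$ for even $b$; \ $2b$ for odd $b$\\
$3$ & $\rho(2^{b+3})-5$\\
$5$ & $1$ for $b=0$; \ $2$ for $b=1$; \ $\rho(2^{b+5})-7$ for $b\geq2$\\
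$7$ & $\rho(2^{b+7})-9$\\
\hline
\end{tabular}
\end{table}

\subsection{Earlier work}

Sohn \cite{So91} bounded the span of Dold manifolds using $\gamma$-operations. Novotn\'y \cite{No08} gave upper and lower bounds, and exact values for some pairs $(m,n)$. Korba\v{s} \cite{Ko13} completed the case $n=1$, where the span is $\rho(m+1)$ for odd $m$. Some entries of Table \ref{tab:small} with small $b$ are covered by these works.

For even $n$, Stiefel--Whitney classes give the upper bound $2^{v(m+1)}-1$. This proves Theorem \ref{thm:even} when $v(m+1)\leq3$, so the content of the theorem is the case $m\equiv15\pmod{16}$. As for spheres, this is the case in which an exponential bound must be replaced by a linear one.

Steer \cite{St67} showed that $\CP^n$ has stable span $2v(n+1)$. Restriction to a fiber therefore bounds the span of $P(m,n)$ by $m+2v(n+1)$. The bound of Theorem \ref{thm:fiber} is smaller by $1$, $2$, $2$, or $0$ according as $m+v(n+1)$ is $0$, $1$, $2$, or $3$ modulo $4$.

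We borrow several ideas.
\begin{itemize}
\item Nath and Sankaran \cite{NS19} observed that the vertical tangent bundle is unchanged by tensoring with the Hopf line bundle. We combine this with the transfer construction of Becker and Gottlieb \cite{BG75}. The bounds obtained by restricting to a fiber or to a section also appear in \cite{NS19}.
\item The Clifford module constructions extend Steer's. Grant and Schutte \cite{GS24} made Steer's sections tangent by borrowing a direction from the base, in order to construct line fields. We use the same device.
\item The principle that $v_1$-periodicity controls sections over large projective spaces comes from work on stable geometric dimension \cite{DGM81}, \cite{BDM06}. The upper bound in Theorem \ref{thm:base} uses a classical type of argument; compare \cite{Ad62}, \cite{La72}.
\end{itemize}

\subsection{Future directions}\label{subsec:future}

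\begin{problem}
Find the exact value in Theorem \ref{thm:base}, and give an explicit $a_0(n)$. Our proof leaves twelve possible values and does not estimate $a_0(n)$.
\end{problem}

\begin{problem}
Determine the span for odd $m$ and $n$ outside the ranges of Theorems \ref{thm:fiber} and \ref{thm:base}.
\end{problem}

\subsection{Outline}

Section \ref{sec:background} states the results that we quote and describes the tangent bundle. Sections \ref{sec:even}, \ref{sec:fiber}, and \ref{sec:base} prove Theorems \ref{thm:even}, \ref{thm:fiber}, and \ref{thm:base} respectively. They can be read independently. Table \ref{tab:small} is verified in Section \ref{subsec:small}.

\subsection{Notation}

\begin{itemize}
\item $M=m+1$, $N=n+1$, $a=v(M)$, and $b=v(N)$.
\item If $v(D)=e$, then $\rho(D)$ is $2e+1$, $2e$, $2e$, or $2e+2$ according as $e$ is $0$, $1$, $2$, or $3$ modulo $4$.
\item $C$ is the group of order $2$. Its trivial and sign representations are $\eps$ and $\sigma$. It acts antipodally on $S^m$ and by conjugation on $\CP^n$.
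\item A $C$-vector bundle on a free $C$-space has the same name as its quotient. Thus $\sigma$ is also the Hopf line bundle on $\RP^m$.
\item $L$ is the Hopf line bundle on an auxiliary projective space, on which $C$ acts trivially. It also denotes its own complexification.
\item $H$ is the hyperplane bundle on $\CP^n$, with its Real structure.
\item A bundle \emph{has $r$ sections} if it has $r$ everywhere independent sections. The \emph{stable span} of a manifold is the largest $k$ such that $\tau\oplus\eps$ has $k+1$ sections.
\end{itemize}

\section{Background}\label{sec:background}

We often use \emph{cancellation}: over a complex of dimension $d$, stably isomorphic real bundles of rank greater than $d$ are isomorphic. In particular, if $\xi$ has rank greater than $d$ and $\xi\oplus j\eps$ has $r+j$ sections, then $\xi$ has $r$ sections.

\subsection{$K$-theory of projective spaces}

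\begin{theorem}[\cite{Ad62}, \cite{Ad63}, \cite{Ad65}]\label{thm:adams}\mbox{}
\begin{enumerate}
\item The reduced group $J(\RP^{r-1})$ is a $2$-group. For $D\geq 1$, the following are equivalent: $r\leq\rho(D)$; the bundle $DL$ is trivial on $\RP^{r-1}$; the class $D(L-1)$ vanishes in $KO(\RP^{r-1})$; it vanishes in $J(\RP^{r-1})$.
\item The group $\widetilde K(\RP^{r-1})$ is cyclic of order $2^{\lfloor(r-1)/2\rfloor}$, generated by $1-L$. On it, $\psi^3$ acts as $1$ and $L$ acts as $-1$.
\item If $l$ and $w$ are odd, then $\RP^{l+w}/\RP^{l-1}$ has $K^1=0$, and its reduced $K^0$ is a subgroup of $\widetilde K(\RP^{l+w})$ of order $2^{(w+1)/2}$.
\item Suppose that a fiberwise map of sphere bundles over a finite complex has degree $\pm q$ on each fiber. Then the difference of the two bundles in the $J$-group is killed by a power of $q$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Sections 2 and 3]{At66}}]\label{thm:atiyah}
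Let $Z$ be a finite $C$-complex.
\begin{enumerate}
\item $KR(Z\times\CP^n)$ is free over $KR(Z)$ on the elements $(H-1)^i$ for $0\leq i\leq n$, and $(H-1)^N=0$.
\item For $m\geq2$ there is a short exact sequence
\[
0\to KR(Z)\to KR(Z\times S^m)\to KR^{m+2}(Z)\to0.
\]
\end{enumerate}
If $C$ acts trivially on $Z$, then $KR^*(Z)=KO^*(Z)$.
\end{theorem}

\subsection{Euler classes}

For a virtual $C$-bundle $V$ over a finite $C$-complex $Z$, let $\Gamma(Z;V)$ be the dual of the Thom $C$-spectrum $Z^{-V}$. Passage to geometric fixed points gives a fiber sequence
\begin{equation}\label{eq:isotropy}
\Gamma(Z;V)_{hC}\longrightarrow\Gamma(Z;V)^C\xrightarrow{\ \Phi\ }\Gamma(Z^C;V^C).
\end{equation}
If $V$ is an actual bundle, its zero section defines the Euler class $e(V)$ in $\pi_0\Gamma(Z;V)^C$. Euler classes are multiplicative. When the action is free, $e(V)$ is the stable cohomotopy Euler class of the quotient bundle.

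\begin{theorem}[\cite{HH62}, \cite{Cr80}]\label{thm:euler}
Let $\xi$ be a real bundle of rank $t$ over a finite complex $X$ with $\dim X<2(t-k)$. Then $\xi$ has $k$ sections if and only if the stable cohomotopy Euler class of $\xi\otimes L$ over $X\times\RP^{k-1}$ vanishes.
\end{theorem}

\subsection{$K(1)$-localization}

We work at the prime $2$. For a spectrum $F$, write $K^\wedge_*F$ for $\pi_*L_{K(1)}(KU\wedge F)$, and similarly for $KO^\wedge_*F$.

\begin{theorem}[\cite{Ad66}, \cite{Bo79}, \cite{Ma81}]\label{thm:K1}\mbox{}
\begin{enumerate}
\item There is a natural fiber sequence
\[
L_{K(1)}F\longrightarrow L_{K(1)}(KO\wedge F)\xrightarrow{\psi^3-1}L_{K(1)}(KO\wedge F).
\]
\item Let $Q^s=S^s\cup_{2^j}e^{s+1}$. For large $s$ there is a map $A\colon Q^{s+d}\to Q^s$, with $d>0$, that induces isomorphisms in $K$-theory and $KO$-theory.
\item A stable map $Q^s\to F$ becomes null in $L_{K(1)}F$ if and only if its composite with some iterate of $A$ is null.
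\end{enumerate}
\end{theorem}

Part (3) is the telescope theorem at height one.

\subsection{The tangent bundle}

For a closed manifold $Y$ with a smooth involution, let $P(m,Y)=(S^m\times Y)/C$. Then
\begin{equation}\label{eq:tangent}
\tau P(m,Y)\cong\tau\RP^m\oplus\tau_Y,\qquad \tau\RP^m\oplus\eps\cong M\sigma.
\end{equation}
For odd $m$ we write $\tau\RP^m=\tau'\oplus\eps$. If $Y=\CP^n$ and $\gamma$ is the tautological line bundle, then
\begin{equation}\label{eq:NH}
NH=\Hom(\gamma,\C^N)\cong\tau_Y\oplus\Hom(\gamma,\gamma)\cong\tau_Y\oplus\eps\oplus\sigma.
\end{equation}
Here $\eps$ and $\sigma$ are the real and imaginary scalars.

\begin{lemma}\label{lem:hermitian}
Let $Y=\CP^n$, and let $U$ be a Euclidean $C$-bundle over a $C$-space $Z$. Let $\mu$ be a fiberwise linear map from $U$ to the Hermitian $N\times N$ matrices. Suppose that $\mu$ is equivariant for complex conjugation and that $\mu(u)^2=|u|^2$. Then $U$ embeds equivariantly in $\tau_Y\oplus\eps$ over $Z\times Y$.
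\end{lemma}

\begin{proof}
Send $u$ to the restriction of $\mu(u)$ to $\gamma$. This is an equivariant monomorphism into $\Hom(\gamma,\C^N)$. Its component in $\Hom(\gamma,\gamma)$ is real because $\mu(u)$ is Hermitian.
\end{proof}

\begin{corollary}\label{cor:theta}
Let $m$ and $n$ be odd. There is a $C$-bundle $\theta$ of rank $2n-2$ over $\CP^n$ such that
\[
\theta\oplus2\eps\oplus2\sigma\cong NH,\qquad \tau P(m,n)\cong M\sigma\oplus\sigma\oplus\theta.
\]
In particular, $\spn P(m,n)\geq\rho(M)$.
\end{corollary}

\begin{proof}
Two of the three Pauli matrices are real and one is imaginary. Take $N/2$ copies of them and apply Lemma \ref{lem:hermitian} with $Z$ a point. This gives $\tau_Y\oplus\eps\cong2\eps\oplus\sigma\oplus\theta$. Now use \eqref{eq:NH}, and the isomorphisms $\tau P(m,n)\cong\tau'\oplus\eps\oplus\tau_Y$ and $\tau'\oplus2\eps\cong M\sigma$. Finally, $M\sigma$ has $\rho(M)$ sections over $\RP^m$.
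\end{proof}

\section{Fibers of odd Euler characteristic}\label{sec:even}

Theorem \ref{thm:even} is the case $Y=\CP^n$ of the following result, with $I$ equal to multiplication by $i$.

\begin{theorem}\label{thm:general}
Let $Y$ be a closed connected manifold with odd Euler characteristic and a smooth involution $\iota$. Suppose that $\tau_Y$ has an automorphism $I$ with $I\circ d\iota=-d\iota\circ I$. Then the span and the stable span of $P(m,Y)$ both equal $\rho(M)-1$.
\end{theorem}

The lower bound comes from $\RP^m$ by \eqref{eq:tangent}. For the upper bound, suppose that $M\sigma\oplus\tau_Y$ has $r$ sections over $P(m,Y)$. We must show that $r\leq\rho(M)$.

Form the linear combinations of the sections with coefficient vectors $u\in S^{r-1}$. Normalize them to unit length, and extend radially from $S^m$ to $\R^M$. The result is a map $\varphi(x,y,u)\in\R^M\oplus T_yY$, defined on $\R^M\times Y\times S^{r-1}$, such that $|\varphi(x,y,u)|=|x|$ and
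\begin{equation}\label{eq:phi}
\varphi(-x,\iota y,u)=(-1\oplus d\iota)\,\varphi(x,y,u),\qquad \varphi(x,y,-u)=-\varphi(x,y,u).
\end{equation}

\begin{lemma}\label{lem:degree}
For fixed $u$, the relative Euler number of the section $\varphi(-,-,u)$ over $(D^M,S^m)\times Y$ is odd.
\end{lemma}

\begin{proof}
Use Borel cohomology with $\F_2$ coefficients, and write $H^*_C(\mathrm{pt})=\F_2[t]$. The section is equivariant by \eqref{eq:phi}, so it has an equivariant relative Euler class. This class is the product of the Thom class of $M\sigma$ with an element $\alpha\in H_C^{\dim Y}(Y)$. Restriction to $\{0\}\times Y$ gives
\[
t^M\alpha=t^M w_{\dim Y}(\tau_Y).
\]
Integration over $Y$ is an $\F_2[t]$-linear map $H_C^*(Y)\to\F_2[t]$, and $t$ is not a zero divisor in its target. Hence $\int_Y\alpha=\int_Yw_{\dim Y}(\tau_Y)$. The left side is the relative Euler number modulo $2$, and the right side is $\chi(Y)$ modulo $2$.
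\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\varphi'=(1\oplus I)\varphi$. By \eqref{eq:phi} and the hypothesis on $I$,
\begin{equation}\label{eq:diagonal}
\varphi'(-x,\iota y,-u)=(1\oplus d\iota)\,\varphi'(x,y,u).
\end{equation}
Embed $Y$ equivariantly in a representation $W$ of $C$, and identify its normal bundle with an invariant open neighborhood. For each $u$, define a self-map $h_u$ of the one-point compactification of $\R^M\oplus W$ as follows. If $z$ is a normal vector at $y$, let
\[
h_u\bigl(x,(y,z)\bigr)=\varphi'(x,y,u)+z\ \in\ \R^M\oplus T_yY\oplus(T_yY)^\perp=\R^M\oplus W.
\]
Send all other points to infinity. The displayed map is proper, so $h_u$ is continuous, and it depends continuously on $u$. Counting the zeros of a transverse perturbation shows that its degree is congruent modulo $2$ to the Euler number in Lemma \ref{lem:degree}. So the degree is odd.

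By \eqref{eq:diagonal}, we have $h_{-u}\circ(-1\oplus\iota)=(1\oplus\iota)\circ h_u$. The maps $h_u$ therefore descend to a fiberwise map
\[
S^{ML\oplus\widehat W}\longrightarrow S^{M\eps\oplus\widehat W}
\]
of odd degree over $\RP^{r-1}$, where $\widehat W=S^{r-1}\times_CW$. By Theorem \ref{thm:adams}(4), the class $M(L-1)$ has odd order in $J(\RP^{r-1})$. Theorem \ref{thm:adams}(1) now gives $r\leq\rho(M)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:general} applies to the generalized Dold manifolds of \cite{NS19} whenever the fiber has odd Euler characteristic. For example, the fiber can be the Grassmannian of $k$-planes in $\C^N$ when $\binom Nk$ is odd.
\end{remark}

\section{Highly divisible $n+1$}\label{sec:fiber}

In this section $Y=\CP^n$.

\subsection{The upper bound}

\begin{proposition}\label{prop:KR}
Suppose that $m\geq1$ and that $P(m,n)$ has stable span at least $k$. Let $j=k+m+2$.
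\begin{enumerate}
\item The Real bundle $V=\C^m\oplus NH$ over $S^m\times Y$ has $j$ invariant sections that are independent over $\R$.
\item $2^mN(1-L)=0$ in $KR(S^m\times\RP^{j-1})$.
\item If $m\geq2$, then $k\leq\rho(2^mN)-m-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:tangent}, \eqref{eq:NH}, and cancellation, $\tau P(m,n)\oplus2\eps\cong m\sigma\oplus NH$. Adding $m\eps$ proves (1), since $\C=\eps\oplus\sigma$.

These sections give an invariant nowhere zero section of $V\otimes L$ over $S^m\times Y\times\RP^{j-1}$. Its Koszul complex is exact, so in $KR$-theory
\[
0=(1-L)^m(1-HL)^N=2^{m-1}(1-L)(1+H)^N.
\]
The second equality uses $(1-L)L=-(1-L)$. The coefficient of $(H-1)^n$ in $(1+H)^N$ is $2N$, so (2) follows from Theorem \ref{thm:atiyah}(1).

If $m\geq2$, then Theorem \ref{thm:atiyah}(2) shows that $2^mN(1-L)$ already vanishes in $KO(\RP^{j-1})$. Hence $j\leq\rho(2^mN)$.
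\end{proof}

\subsection{The construction}

Let $m\geq3$ be odd, and put $k=\rho(2^mN)-m-2$. Note that $k+2\geq m+2b$. Let $m'=m+2$ if $m\equiv5\pmod8$, and let $m'=m$ otherwise.

\begin{proposition}\label{prop:construct}
Suppose that $b\geq2$, that $m\leq2N$, and that there is a nonsingular bilinear map $\R^{m'+1}\times\R^M\to\R^{k+2}$. Then $\spn P(m,n)\geq k$.
\end{proposition}

\begin{proof}
Apply the Gram--Schmidt process to the bilinear map. We obtain orthonormal vectors $f_1(x),\dots,f_M(x)$ in $\R^{k+2}$, for $x\in S^{m'}$, with $f_j(-x)=-f_j(x)$. Their orthogonal complements form a $C$-bundle $U$ over $S^{m'}$ with $U\oplus M\sigma\cong(k+2)\eps$. We will construct a map $\mu$ on $U$ as in Lemma \ref{lem:hermitian}.

There are $\rho(D)+1$ anticommuting real symmetric involutions of size $2D$. Namely, take $\operatorname{diag}(1,-1)$ and the matrices $\left(\begin{smallmatrix}0&B^T\\B&0\end{smallmatrix}\right)$, where $B$ runs over a Hurwitz--Radon family of size $D$. For $D=2^mN$, their number is $(k+2)+M$. So there is a linear map $\kappa$ from $\R^{k+2}\oplus\R^M$ to the real symmetric matrices of size $2^MN$ such that $\kappa(u)^2=|u|^2$.

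Let $e_1,\dots,e_M$ be the standard basis of the second summand, and define
\[
\beta_j(x)=i\,\kappa(e_j)\,\kappa(f_j(x)).
\]
These are commuting Hermitian involutions. The matrix $\kappa(e_j)$ anticommutes with $\beta_j(x)$ and commutes with the others, so the $2^M$ joint eigenspaces have equal dimension. Thus the joint $+1$ eigenspace $E_x$ has dimension $N$. Since $\overline{\beta_j(x)}=\beta_j(-x)$, conjugation makes $E$ into a Real bundle over $S^{m'}$. For $u\in U_x$, the real matrix $\kappa(u)$ commutes with every $\beta_j(x)$. It therefore acts on $E_x$ as a Hermitian operator with square $|u|^2$.

Since $m'$ is $1$, $3$, or $7$ modulo $8$, the group $KO^{m'+2}(\mathrm{pt})$ vanishes. By Theorem \ref{thm:atiyah}(2), $KR(S^{m'})=\Z$, so $E$ is stably trivial. The action on $S^m$ is free, $m\leq2N$, and $BU(N)\to BU$ is $(2N+1)$-connected. By obstruction theory, $E$ is trivial over $S^m$ as a Real Hermitian bundle. In such a trivialization, the action of $U$ on $E$ is the required map $\mu$.

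By Lemma \ref{lem:hermitian}, the bundle $\tau P(m,n)\cong\tau'\oplus\eps\oplus\tau_Y$ contains $\tau'\oplus U$. This is a bundle of rank $k$ pulled back from $\RP^m$, and
\[
\tau'\oplus U\oplus2\eps\cong M\sigma\oplus U\cong(k+2)\eps.
\]
Since $b\geq2$, we have $k>m$. So $\tau'\oplus U$ is trivial by cancellation over $\RP^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
The inequality is Proposition \ref{prop:KR}(3). Suppose that $2b>m$. Then $b\geq2$, $m\leq2N$, and $k+2>2m$. If $m'=m$, multiplication of complex polynomials gives a nonsingular bilinear map $\R^M\times\R^M\to\R^{2m}$. If $m'=m+2$, then $8$ divides $m+3$, and multiplication of octonionic polynomials gives a nonsingular bilinear map $\R^{m+3}\times\R^{m+3}\to\R^{2m-2}$. In both cases Proposition \ref{prop:construct} applies.
\end{proof}

\subsection{Small values of $m$}\label{subsec:small}

\begin{proposition}
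Table \ref{tab:small} gives the span of $P(m,n)$ for $m=1,3,5,7$.
\end{proposition}

\begin{proof}
The entries with $b=0$ follow from Theorem \ref{thm:even}.

Let $m$ be $3$, $5$, or $7$. If $b\geq2$, then Proposition \ref{prop:construct} applies with the multiplication of quaternions or octonions, and it meets the bound of Proposition \ref{prop:KR}. If $b=1$, then Corollary \ref{cor:theta} gives the lower bounds $4$, $2$, and $8$ respectively. For $m=3$ and $m=7$ these meet the bound of Proposition \ref{prop:KR}.

For $m=5$ and $b=1$, use Dold's formulas \cite{Do56}:
\[
H^*(P(m,n);\F_2)=\F_2[x,y]/(x^M,y^N),\qquad w=(1+x)^m(1+x+y)^N,
\]
where $|x|=1$ and $|y|=2$. The coefficient of $y^{N-2}$ in $w$ is $(1+x)^7$, which contains $x^5$. So the Stiefel--Whitney class of codimension $2$ is nonzero, and the span is at most $2$.

Now let $m=1$. Iterated tensor products of Pauli matrices give $2b+1$ anticommuting Hermitian involutions of size $2^b$, of which $b+1$ are real and $b$ are imaginary. By Lemma \ref{lem:hermitian}, $\tau P(1,n)\cong\eps\oplus\tau_Y$ contains $(b+1)\eps\oplus b\sigma$. Since $2\sigma$ is trivial on $\RP^1$, this gives the lower bound.

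Suppose that there are $k$ vector fields. Proposition \ref{prop:KR}(2) implies that $2N(1-L)=0$ in $K(\RP^{k+2})$, so $k\leq2b+1$. It remains to exclude $k=2b+1$ for odd $b$.

In that case $V=\C\oplus NH$ has $j=2b+4$ invariant sections, which we may take to be orthonormal. Clifford multiplication by them makes $\Lambda^{\mathrm{ev}}V$ a module over the even Clifford algebra on $j$ generators. The action is complex linear and commutes with the Real structure. Since $j\equiv2\pmod4$, this real algebra is the algebra of complex matrices of size $2^{b+1}$. Hence
\[
\Lambda^{\mathrm{ev}}V\cong2^{b+1}(W_+\oplus W_-),
\]
where $W_\pm$ are eigenbundles for the center and are interchanged by the Real structure. The operation $W\mapsto\iota^*\overline W$, with $\iota$ the conjugation of $Y$, fixes $H$ and so is the identity on $K(Y)$. As $S^1$ is connected, $W_+$ and $W_-$ restrict to the same class in $K(Y)$. Therefore $\Lambda^{\mathrm{ev}}V=(1+H)^N$ is divisible by $2^{b+2}$ in $K(Y)$. But its coefficient of $(H-1)^n$ is $2N$, a contradiction.
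\end{proof}

\section{Highly divisible $m+1$}\label{sec:base}

In this section $Y=\CP^n$, where $n\geq3$ is odd.

\subsection{The upper bound}

\begin{proposition}\label{prop:base-upper}
If $2^a>N$, then $\spn P(m,n)\leq2a+2n+2$.
\end{proposition}

\begin{proof}
Suppose that there are $k$ vector fields, and put $r=k+1-n$. We may assume that $r>N$. A real point of $Y$ defines a section $\RP^m\to P(m,n)$, along which $\tau\oplus\eps$ restricts to $(M+n)\sigma\oplus n\eps$. By cancellation, $(M+n)\sigma$ has $r$ sections over $\RP^m$. Hence so does $(M+N)\sigma$.

As in Section \ref{sec:even}, radial extension gives a proper map $\R^M\times S^{r-1}\to\R^{M+N}$ that is odd in each variable. It induces an equivariant fiberwise map
\[
f\colon S^{M\sigma}\longrightarrow S^{(M+N)\sigma\otimes L}
\]
over $\RP^{r-1}$ that preserves the zero sections. In mod $2$ Borel cohomology, $f$ pulls the Thom class back to the Thom class times an element $\alpha\in\F_2[t,z]/(z^r)$, where $z=w_1(L)$. Restriction to the zero section gives $t^M\alpha=(t+z)^{M+N}$. Since $2^a>N$, the coefficient $\binom{M+N}N$ is odd. Thus $\alpha\equiv z^N$ modulo $t$.

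Now forget the action, and regard $f$ as a map from $\Sigma^M\RP^{r-1}_+$ to the Thom space of $(M+N)L$. It pulls the $K$-theory Thom class back to the Bott class times some $\xi\in K(\RP^{r-1})$.

On $\Sigma^M\RP^N_+$, the map $f$ compresses into the bottom sphere $S^{M+N}$, and it is nonzero in cohomology. Since $H^N(\RP^N;\Z)=\Z/2$, Hopf's theorem identifies it with the collapse onto the top cell. So $\xi$ restricts to the element of order $2$ in $\widetilde K(\RP^N)$. It follows that $\xi$ is an odd multiple of $2^{N/2-1}(1-L)$.

The operation $\psi^3$ multiplies the Thom class by $(2+L)^{(M+N)/2}$ and the Bott class by $3^{M/2}$. Both $\psi^3$ and $2+L$ fix $\xi$. Hence $(3^{M/2}-1)\xi=0$. Since $a\geq2$, we have $v(3^{M/2}-1)=a+1$. Theorem \ref{thm:adams}(2) gives $\lfloor(r-1)/2\rfloor\leq a+N/2$. This implies that $k\leq2a+2n+2$.
\end{proof}

\subsection{Divisibility of an Euler class}

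Let $\theta$ be as in Corollary \ref{cor:theta}. Over $Y^C=\RP^n$ it splits into eigenbundles $\theta^+$ and $\theta^-$, each of rank $n-1$.

Let $C'$ be a second group of order $2$, which acts trivially on $Y$ and has sign representation $L$. Put $G=C\times C'$, and let $Z$ be the Thom $G$-spectrum $Y^{-\theta\otimes L}$. Define
\[
R=K^0_G(Z)\otimes\Z_2.
\]
This is a finitely generated $\Z_2$-module. By the completion theorem \cite{AS69}, it is also the $2$-complete Borel $K$-theory of $Z$. Let $e\in R$ be the image of the Euler class of $\theta\otimes L$.

\begin{lemma}\label{lem:divisible}
There are an integer $c\geq0$, depending only on $n$, and elements $r_0,r_1,r_2\in R$ such that
\[
2^ce=2^{c+n-2}r_0+(1+L)r_1+(\psi^3-1)r_2.
\]
\end{lemma}

\begin{proof}
Let $\overline R=R/\bigl((1+L)R+(\psi^3-1)R\bigr)$. The equivariant Chern character \cite{AS89} is an isomorphism
\[
R\otimes\Q\cong\bigoplus_{g\in G}H^{\mathrm{ev}}(Z^g;\Q_2)^G,
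\]
where $Z^g$ denotes geometric fixed points. On the summand indexed by $g$, the element $L$ acts by its character value at $g$. Since $g^3=g$, the operation $\psi^3$ preserves this summand and acts on $H^{2i}$ by $3^i$.

Let $s$ and $s'$ generate $C$ and $C'$. It follows that $\overline R\otimes\Q$ is the sum of the groups $H^0(Z^g;\Q_2)^G$ for $g=s'$ and $g=ss'$. We have $Z^{ss'}=(\RP^n)^{-\theta^-}$. Its zeroth cohomology is $H^{n-1}(\RP^n)$ with twisted rational coefficients, which vanishes because $0<n-1<n$. We also have $Z^{s'}=Y_+$. Thus the degree zero part of $\ch_{s'}$ is an isomorphism $\ch\colon\overline R\otimes\Q\to\Q_2$, and $\ch(e)=1$.

After forgetting the action of $C$, the bundle $\theta\otimes L$ is stably complex by Corollary \ref{cor:theta}. So it has a Thom class $u\in K^0_{C'}(Z)$. At a point of $Y$, the class $e$ is a unit of the representation ring times $(1-L)^{n-1}u$. Hence $\ch(u)=\pm2^{1-n}$.

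The group $C$ acts trivially on $H^0(Y)$, so inducing $u$ from $C'$ to $G$ doubles its character. This gives $r_0\in R$ with $\ch(r_0)=2^{2-n}$. Then $e-2^{n-2}r_0$ is torsion in $\overline R$, as required.
\end{proof}

\begin{remark}
For even $n$, the analogous calculation with $\tau_Y$ has a nonzero summand at $ss'$. There the Euler class has the value $\chi(\RP^n)=1$. This accounts for the contrast between Theorems \ref{thm:even} and \ref{thm:base}.
\end{remark}

\subsection{Detection in $K(1)$-local homotopy}

Let $O$ be the infinite orthogonal group.

\begin{lemma}\label{lem:detect}
Let $T$ be a finite pointed complex whose reduced homology is a finite $2$-group. Let $F$ be a spectrum whose identity map has $2$-power order, and let $f\colon\Map_*(T,O)\to\Omega^\infty F$ be a pointed map. For all sufficiently large $s$, the image of $f$ in $\pi_sF$ injects into $\pi_sL_{K(1)}F$.
\end{lemma}

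\begin{proof}
Write $X=\Map_*(T,O)$. The groups $\pi_sX=\widetilde{KO}{}^{-s-1}(T)$ are finite $2$-groups and are periodic in $s$. Choose a power $q$ of $2$ that kills all of them and the identity of $F$. Let $Q^s=S^s\cup_{q^2}e^{s+1}$. Fix a map $A\colon Q^{s_1+d}\to Q^{s_1}$ as in Theorem \ref{thm:K1}(2), and use the same name for its suspensions.

Suppose that $g\in\pi_sX$ and that $fg$ vanishes in $\pi_sL_{K(1)}F$. Extend $g$ over $S^s\cup_qe^{s+1}$. The image of this extension in $L_{K(1)}F$ factors through the top cell. Precompose with the map $Q^s\to S^s\cup_qe^{s+1}$ of degree $1$ on the bottom cell and degree $q$ on the top cell. We obtain an extension $\bar g\colon Q^s\to X$ of $g$ such that $f\bar g$ is null in $L_{K(1)}F$.

The sets $[Q^s,X]$ are finite $KO$-groups, and $A$ induces bijections between them. So $\bar g=\bar g_0A^i$, where $\bar g_0\in[Q^{s_0},X]$, $s=s_0+id$, and $s_1\leq s_0<s_1+d$. Since $A$ is a $K(1)$-equivalence, $f\bar g_0$ is null in $L_{K(1)}F$.

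There are only finitely many possible $\bar g_0$. By Theorem \ref{thm:K1}(3), there is a single $i_0$ such that $f\bar g_0A^i$ is null for all of them and all $i\geq i_0$. Hence $fg=0$ once $s$ is large.
\end{proof}

\subsection{The obstruction}

Take $c$ from Lemma \ref{lem:divisible}, and set
\[
h=c+n-2,\qquad w=2h-1,\qquad l=2a-2c-5,\qquad k=l+w+1=2a+2n-9.
\]
The numbers $h$ and $w$ depend only on $n$. From now on, assume that $a$ is large enough that $l>w+1$ and $M>2k+2$. Write $M=2^{c+2}M_0$. Then $l\leq\rho(M_0)$.

Let $B=\RP^{k-1}$. We now write $e$ for the Euler class $e(\theta\otimes L)$ over $Y\times B$. Consider the virtual $C$-bundle
\[
V=\theta\otimes L+M\sigma\otimes L-M\sigma.
\]
It has the same fixed part as $\theta\otimes L$. For a subcomplex $B'$ of $B$, let $\cL(B')$ be the homotopy fiber over $\Phi(e)$ of
\[
\Phi\colon\Omega^\infty\Gamma(Y\times B';V)^C\longrightarrow\Omega^\infty\Gamma(Y^C\times B';V^C).
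\]

\begin{lemma}\label{lem:lift}
If $\cL(B)$ is nonempty, then $\spn P(m,n)\geq k$.
\end{lemma}

\begin{proof}
Let $y\in\pi_0\Gamma(Y\times B;V)^C$ satisfy $\Phi(y)=\Phi(e)$. The element
\[
e(M\sigma\otimes L)\cdot e-e(M\sigma)\cdot y
\]
lies in $\pi_0\Gamma\bigl(Y\times B;(M\sigma\oplus\theta)\otimes L\bigr)^C$, and $\Phi$ sends it to zero. By \eqref{eq:isotropy} it comes from the homotopy orbits. These have cells in dimensions at least $M-k-1>0$, so the element is zero.

The class $e(M\sigma)$ vanishes after pulling back to $S^m\times Y\times B$. Hence the Euler class of $(M\sigma\oplus\theta)\otimes L$ vanishes over $P(m,n)\times B$. The dimension hypothesis of Theorem \ref{thm:euler} holds because $M>2k+2$, so $M\sigma\oplus\theta$ has $k$ sections. It is a subbundle of the tangent bundle by Corollary \ref{cor:theta}.
\end{proof}

We construct a point of $\cL(B)$ by gluing. View $B$ as the projective space of $\R^l\oplus\R^{w+1}$. It is the union of disk bundles $B_1$ over $\RP^{l-1}$ and $B_2$ over $\RP^w$. Their common boundary $B_0$ is the sphere bundle of $lL$ over $\RP^w$. Since $l>w$, we can write $lL=\nu\oplus\eps$ over $\RP^w$. Then $B_0$ is the fiberwise one-point compactification of $\nu$. Let $T$ be the Thom space of $\nu$, so that
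\[
\Sigma T\simeq\RP^{l+w}/\RP^{l-1}.
\]

By Theorem \ref{thm:adams}(1), $M_0L$ is trivial over $B_1$ and over $B_2$. Adjust the trivialization over $B_2$ so that the transition function is the identity on the section at infinity of $B_0$. The transition function is then a pointed map $g_0\colon T\to O$. Taking $2^{c+2}$ copies gives trivializations of $ML$, with transition function $g=2^{c+2}g_0$.

An element of $O(M)$ acts on $S^{M\sigma}$ equivariantly, and it is the identity on the fixed points. Subtracting the identity map gives a point in the fiber of $\Phi$ for the sphere spectrum. By \eqref{eq:isotropy}, this defines a pointed map
\[
j\colon O\longrightarrow\Omega^\infty\Sigma^\infty BC_+,
\]
the equivariant $J$-homomorphism; compare \cite{BS74}. Define
\[
F_0=\Gamma(\RP^w;-\nu)_{hC}\simeq DT\wedge BC_+,\qquad
F=\Gamma(Y\times\RP^w;\theta\otimes L-\nu)_{hC},
\]
where $DT$ is the dual of $T$. Multiplication by $e$ is a map $F_0\to F$. Let $\delta=jg$ and $\delta_0=jg_0$ in $\pi_0F_0$. The space $T$ is a suspension because $\nu$ has rank greater than $w$, so $\delta=2^{c+2}\delta_0$.

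\begin{lemma}\label{lem:glue}
If $\delta e=0$ in $\pi_0F$, then $\cL(B)$ is nonempty.
\end{lemma}

\begin{proof}
For $i=1,2$, the trivialization over $B_i$ gives a fiberwise equivalence $u_i\colon S^{M\sigma}\to S^{M\sigma\otimes L}$ that is the identity on fixed points. So $u_ie$ is a point of $\cL(B_i)$.

The space $\cL(B)$ is the homotopy pullback of $\cL(B_1)$ and $\cL(B_2)$ over $\cL(B_0)$. By \eqref{eq:isotropy}, the components of $\cL(B_0)$ form a torsor over a quotient-free copy of $\pi_0\Gamma(Y\times B_0;V)_{hC}$; that is, this group acts freely and transitively on them. Over $B_0$ we have $u_1=u_2g$. The difference of the two points is therefore $u_2(g-1)e$, which is $u_2$ times the image of $\delta e$ under
\[
F\longrightarrow\Gamma(Y\times B_0;\theta\otimes L)_{hC}.
\]
If $\delta e=0$, then the two points lie in the same component.
\end{proof}

\subsection{Vanishing of the obstruction}

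\begin{proposition}\label{prop:local}
The class $\delta e$ vanishes in $\pi_0L_{K(1)}F$.
\end{proposition}

\begin{proof}
The completed $K$-homology of $BC_+$ is $\Z_2^2$ in degree $0$ and zero in degree $1$. The action of $\psi^3$ on it is trivial, because it is dual to the completed representation ring of $C$. By Theorem \ref{thm:adams}(2) and (3), it follows that
\[
K_0^\wedge F_0=0,\qquad K_1^\wedge F_0\cong\widetilde K(\RP^{l+w}/\RP^{l-1})\otimes\Z_2^2.
\]
The second group is killed by $2^h$ and by $1+L$, and $\psi^3$ acts on it as the identity.

An element of $R$ is a Borel $G$-map from the sphere to $KU^\wedge_2\wedge DZ$. Pull it back along $\RP^w\to BC'$, twist by $-\nu$, take sections over $\RP^w$, and pass to homotopy orbits for $C$. This defines a pairing
\[
K_1^\wedge F_0\times R\longrightarrow K_1^\wedge F.
\]
It is bilinear over $\Z_2[L]$ and compatible with $\psi^3$. Pairing with $e\in R$ is the map induced by $F_0\to F$. For every $\alpha\in K_1^\wedge F_0$, Lemma \ref{lem:divisible} therefore gives
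\begin{equation}\label{eq:coboundary}
2^c\alpha e=2^h\alpha r_0+\alpha(1+L)r_1+\alpha(\psi^3-1)r_2=(\psi^3-1)(\alpha r_2).
\end{equation}

Complexification and realification commute with $\psi^3$, and their composite on $KO$ is multiplication by $2$. Since $K_0^\wedge F_0=0$, the class $2\delta_0$ maps to zero in $KO^\wedge_0F_0$. By Theorem \ref{thm:K1}(1), its image in $\pi_0L_{K(1)}F_0$ is $\partial\beta$ for some $\beta\in KO_1^\wedge F_0$.

Apply \eqref{eq:coboundary} to the complexification of $\beta$, and then realify. We find that $2^{c+1}\beta e$ is in the image of $\psi^3-1$. Hence
\[
\delta e=2^{c+2}\delta_0e=\partial(2^{c+1}\beta e)=0
\]
in $\pi_0L_{K(1)}F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
The upper bound is Proposition \ref{prop:base-upper}. For the lower bound, Lemmas \ref{lem:lift} and \ref{lem:glue} show that it suffices to prove $\delta e=0$ for large $a$.

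Choose $l_0\equiv l\pmod{2^w}$ with $w+1<l_0\leq w+1+2^w$. Then $l_0$ is odd. Write $l_0L=\nu_0\oplus\eps$ over $\RP^w$, and let $s=l-l_0\geq0$. The bundle $2^wL$ is trivial over $\RP^w$, so $\nu\cong\nu_0\oplus s\eps$ by cancellation.

Define $T'$ and $F'$ in the same way as $T$ and $F$, with $\nu_0$ in place of $\nu$. Then $T=\Sigma^sT'$ and $F=\Sigma^{-s}F'$. Composition with $j$, followed by multiplication by $e$, is a pointed map
\[
f\colon\Map_*(T',O)\longrightarrow\Omega^\infty F'.
\]
It carries $g\in\pi_s\Map_*(T',O)$ to $\delta e\in\pi_sF'$. The data $(T',F',f)$ depend only on $n$ and $l_0$. For fixed $n$ there are thus finitely many of them.

We check the hypotheses of Lemma \ref{lem:detect}. Since $w$ is odd, the homology of $\RP^w$ with nontrivially twisted $\Z[1/2]$ coefficients vanishes. The bundle $\nu_0$ is nonorientable, so the reduced homology of $T'$ is a finite $2$-group.

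The bundles $\theta$ and $\theta^+$ have even rank. Hence $\theta\otimes L-\nu_0$ and $\theta^+\otimes L-\nu_0$ are also nonorientable along $\RP^w$. It follows that both the underlying spectrum and the geometric fixed points of $\Gamma(Y\times\RP^w;\theta\otimes L-\nu_0)$ become contractible after inverting $2$. This $C$-spectrum is finite, so its identity map has $2$-power order. The same is then true of its homotopy orbit spectrum $F'$.

Finally, $s$ tends to infinity with $a$. Proposition \ref{prop:local} and Lemma \ref{lem:detect} show that $\delta e=0$ for all sufficiently large $a$.
\end{proof}

\end{document}
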